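\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\rk}{\mathrm{rk}}
\begin{document}
\title{Ordinary varieties with non-Hodge-Witt Fourier-Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In every characteristic $p>0$ we construct derived equivalent smooth projective varieties $X$ and $Y$ such that $X$ is ordinary and $Y$ is not even Hodge-Witt. They are the total spaces of an abelian scheme and its dual, and they lift to characteristic zero. Hence ordinarity, the Hodge-Witt property, the domino numbers and the Hodge-Witt numbers are not derived invariants, and finite generation of $\mathrm{TR}_{*}$ does not imply finite generation of Hodge-Witt cohomology. We also show that bijectivity of Frobenius on the cohomology of the structure sheaf is not a derived invariant.
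\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. By a variety we mean a smooth projective $k$-scheme $X$. We write $F:X\rightarrow X'$ for the relative Frobenius and $B^{j}_{X}\subset F_{*}\Omega^{j}_{X}$ for the sheaf of locally exact $j$-forms. Following \cite{BK86} and \cite{IR83}, $X$ is called \emph{ordinary} if $H^{i}(X',B^{j}_{X})=0$ for all $i,j$, and \emph{Hodge-Witt} if the $W(k)$-modules $H^{i}(X,W\Omega^{j}_{X})$ are all finitely generated. The first condition implies the second, and the second is equivalent to the degeneration of the slope spectral sequence at $E_{1}$.

Hodge-Witt cohomology is tied to the derived category $D^{b}(X)$ by the spectral sequence
\begin{equation}\label{descent}
H^{i}(X,W\Omega^{j}_{X})\Rightarrow\mathrm{TR}_{j-i}(X)
\end{equation}
coming from \cite{Hes96}, whose abutment depends only on $D^{b}(X)$. Antieau and Bragg call $X$ \emph{derived Hodge-Witt} if $\mathrm{TR}_{*}(X)$ is finitely generated. In dimension at most three they proved that this is equivalent to being Hodge-Witt, and that the domino numbers and the Hodge-Witt numbers are derived invariants \cite[Theorems 1.2 and 5.40]{AnB22}. In any dimension, Matsumoto showed that ordinarity and the Hodge-Witt property are preserved by derived equivalences provided that the characteristic is sufficiently large \cite[Theorem 4.3]{Mat22}. On the other hand, Addington, Bragg and Petrov found that individual Hodge numbers can change under a derived equivalence \cite{AdB23}.

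These results leave open whether ordinarity and the Hodge-Witt property are derived invariants in general. We show that they are not, in any characteristic:

\begin{thm}\label{main}
There are a connected variety $S$ over $k$ and an abelian scheme $X\rightarrow S$, with dual abelian scheme $Y\rightarrow S$, such that the variety $X$ is ordinary and the variety $Y$ is not Hodge-Witt. In particular $D^{b}(X)\simeq D^{b}(Y)$, and $Y$ is not ordinary.

Moreover $S$, $X$ and $Y$ lift to a smooth projective scheme over $W(k)[\zeta_{p}]$ and a pair of dual abelian schemes over it. For $k=\overline{\mathbb{F}}_{p}$ the lifts can be defined over a local ring of the ring of integers of a number field.
\end{thm}

\begin{rem}\label{isogenous}
We add two comments on the examples.
\begin{itemize}
\item[-] $X$ and $Y$ are isogenous over $S$. There are thus finite surjective morphisms in both directions, and the rational crystalline cohomology groups of $X$ and $Y$ are isomorphic $F$-isocrystals. The failure of ordinarity for $Y$ is a $p$-torsion phenomenon.
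\item[-] The dimension of $X$ is very large. We do not determine the smallest dimension in which such examples exist.
\end{itemize}
\end{rem}

\begin{cor}\label{numbers}
In every characteristic there is a derived Hodge-Witt variety which is not Hodge-Witt. Neither the domino numbers $T^{i,j}$ nor the Hodge-Witt numbers $h_{W}^{i,j}$ are derived invariants.
\end{cor}

The same method applies to partial ordinarity. As in \cite{BT24}, we call $X$ \emph{$r$-ordinary} if $H^{*}(X',B^{j}_{X})=0$ for all $j\leq r$. We allow $r=\infty$, which means ordinary. Thus $X$ is $1$-ordinary if and only if Frobenius is bijective on every $H^{i}(X,\cO_{X})$.

\begin{thm}\label{partial}
For each integer $r\geq1$ there are derived equivalent connected varieties $X$ and $Y$ over $k$ such that $X$ is $r$-ordinary and $Y$ is not $1$-ordinary.
\end{thm}

\begin{rem}
One cannot take $r=\infty$ here: a derived partner of an ordinary variety is always $1$-ordinary (Proposition \ref{sharp}).
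\end{rem}

The construction has two stages. In Sections \ref{free} and \ref{dual} we find dual abelian schemes $X_{0}$ and $Y_{0}$, both with ordinary total space, such that the sum of all Hodge numbers is larger for $Y_{0}$ than for $X_{0}$. The use of isotrivial dual abelian schemes follows Petrov's appendix to \cite{AdB23}. The inequality comes from Smith theory for an action of $(\mathbb{Z}/p)^{2}$.

The second stage turns this inequality into a vanishing statement. After replacing $X_{0}$ and $Y_{0}$ by powers, some simple representation $L$ of a symmetric group $\fS_{N}$ occurs in the Hodge cohomology of $Y_{0}^{N}$ but not in that of $X_{0}^{N}$. This idea is borrowed from J.~H.~Smith's construction of finite complexes of type $n$ in stable homotopy theory \cite[Appendix C]{Rav92}. In Section \ref{curves} we construct a curve $Z$ with a free $\fS_{N}$-action which fails to be ordinary at $L$ and at no other simple representation. Then $(X_{0}^{N}\times Z)/\fS_{N}$ is ordinary and $(Y_{0}^{N}\times Z)/\fS_{N}$ is not.

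\section{Exact forms on twisted products}

In this section we collect the known results that we need and prove a criterion for ordinarity. The first three facts are due to Illusie \cite[\S1]{Ill90}.
\begin{itemize}
\item[(O1)] In a smooth proper family in characteristic $p$, the set of points with ordinary fibre is open.
\item[(O2)] $\mathbb{P}^{1}$ is ordinary. The blow-up of an ordinary variety along an ordinary subvariety is ordinary.
\item[(O3)] If a proper scheme over $k[[t]]$ is strictly semistable, and the components of its special fibre and all their intersections are ordinary, then its generic fibre is ordinary.
\item[(O4)] If $X\times X$ is Hodge-Witt, then $X$ is ordinary (Ekedahl \cite[III, Proposition 7.2]{Eke85}; see also \cite[Proposition 4.2]{Mat22}).
\end{itemize}
By Mukai's theorem \cite[Theorem 1.1]{Muk87}, the Poincar\'{e} bundle induces an equivalence between the derived categories of an abelian scheme and of its dual. Duality of abelian schemes is compatible with products and \'{e}tale descent.

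\begin{lemma}\label{kunneth}
For varieties $U$ and $Z$, the sheaf $B^{j+1}_{U\times Z}$ has a natural filtration with graded pieces
\[
B_{U}^{j+1-b}\boxtimes\Omega^{b}_{Z'}\quad\text{and}\quad F_{*}\Omega_{U}^{j-b}\boxtimes B_{Z}^{b+1},\qquad 0\leq b\leq j.
\]
\end{lemma}
\begin{proof}
Put $\mathcal{K}=F_{*}\Omega^{\bullet}_{U}$ and $\mathcal{L}=F_{*}\Omega^{\bullet}_{Z}$. Refine the canonical filtration of $\mathcal{L}$ by inserting $(\cdots\rightarrow\mathcal{L}^{b}\rightarrow B^{b+1}_{Z})$ between $\tau_{\leq b}\mathcal{L}$ and $\tau_{\leq b+1}\mathcal{L}$. By the Cartier isomorphism the graded pieces are $\Omega^{b}_{Z'}[-b]$ and the complexes $(B_{Z}^{b+1}\xrightarrow{\mathrm{id}}B_{Z}^{b+1})$ in degrees $b,b+1$. The boundaries, cocycles and cohomology sheaves of $\mathcal{L}$ are locally free, so this filtration of complexes splits locally on $Z'$.

It follows that the boundaries of $\mathcal{K}\boxtimes\mathcal{L}$ in degree $j+1$ are filtered by the boundaries of $\mathcal{K}\boxtimes\mathrm{gr}\,\mathcal{L}$. A piece of the first kind contributes $B_{U}^{j+1-b}\boxtimes\Omega^{b}_{Z'}$. For a piece of the second kind, the differential maps the summand $\mathcal{K}^{j-b}\boxtimes B_{Z}^{b+1}$ of degree $j$ isomorphically onto the boundaries.
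\end{proof}

By the lemma and the K\"{u}nneth formula, a product of $r$-ordinary varieties is $r$-ordinary. So is the quotient of an $r$-ordinary variety by a free action of a finite group, by the Hochschild-Serre spectral sequence.

Let a finite group $G$ act freely on a connected curve $Z$, with quotient $D$. All $kG$-modules will be finite-dimensional. A $kG$-module $M$ defines by descent a vector bundle $\cE_{M}$ of degree $0$ on $D'$. We say that $Z$ is \emph{$M$-ordinary} if $H^{*}(D',\cE_{M}\otimes B^{1}_{D})=0$. Since
\[
\chi(\cE_{M}\otimes B^{1}_{D})=\chi(F^{*}\cE_{M})-\chi(\cE_{M})=0,
\]
it is equivalent to ask that $H^{0}$ vanishes.

\begin{prop}\label{criterion}
Let $1\leq r\leq\infty$ and let $U$ be an $r$-ordinary variety with an action of $G$. Then $X=(U\times Z)/G$ is $r$-ordinary if and only if $Z$ is $M$-ordinary for every composition factor $M$ of the $kG$-modules $H^{i}(U,\Omega^{j}_{U})$ with $i\geq0$ and $j<r$.
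\end{prop}
\begin{proof}
Let $j<r$. The filtration of Lemma \ref{kunneth} is $G$-equivariant, and its pieces are $B_{U}^{j+1}\boxtimes\cO_{Z'}$, $F_{*}\Omega^{j}_{U}\boxtimes B^{1}_{Z}$ and $B^{j}_{U}\boxtimes\Omega^{1}_{Z'}$. The first and the last have zero derived direct image on $Z'$. By descent, the projection $f:X'\rightarrow D'$ satisfies
\[
R^{i}f_{*}B^{j+1}_{X}\cong\cE_{H^{i}(U,\Omega^{j}_{U})}\otimes B^{1}_{D}.
\]
The Leray spectral sequence degenerates because $D'$ is a curve. Hence $B^{j+1}_{X}$ has no cohomology if and only if $Z$ is $H^{i}(U,\Omega^{j}_{U})$-ordinary for all $i$.

It remains to pass to composition factors. The functor $M\mapsto\cE_{M}$ is exact, so $Z$ is $M$-ordinary if it is ordinary for each composition factor of $M$. Otherwise there are submodules $M_{0}\subset M_{1}\subset M$ such that $Z$ is $M_{0}$-ordinary but not $M_{1}/M_{0}$-ordinary. Then
\[
0\neq H^{0}(\cE_{M_{1}/M_{0}}\otimes B^{1}_{D})\cong H^{0}(\cE_{M_{1}}\otimes B^{1}_{D})\subset H^{0}(\cE_{M}\otimes B^{1}_{D}).\qedhere
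\]
\end{proof}

\section{Constructing ordinary varieties with a free action}\label{free}

In this section we construct the bases of our first abelian schemes. Let $C=\mathbb{Z}/p$, with generator $\sigma$, act on $\mathbb{P}^{1}$ by $y\mapsto y+1$ and diagonally on $Q_{m}=(\mathbb{P}^{1})^{m}$. The only fixed point is $(\infty,\ldots,\infty)$. Let $\wp:Q_{m}\rightarrow Q_{m}$ be given by $x_{i}=y_{i}^{p}-y_{i}$. For even $m\geq2$ we put
\[
P=\wp^{-1}(H),\qquad d=\dim P=m-1,
\]
where $H$ is a general divisor of multidegree $(1,\ldots,1)$. Then $P$ is a connected ample divisor on which $C$ acts freely. Let $J_{n}$ denote the complex
\[
kC\xrightarrow{\sigma-1}kC\xrightarrow{(\sigma-1)^{p-1}}kC\xrightarrow{\sigma-1}\cdots\rightarrow kC
\]
in degrees $0,\ldots,n$. It is a truncation of the minimal injective resolution of $k$.

\begin{prop}\label{P}
\begin{enumerate}[(i)]
\item $P$ is smooth and ordinary.
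\item In the derived category of $kC$-modules we have $\RG(P,\Omega^{j}_{P})\cong K_{j}\oplus\Phi_{j}$, where $\Phi_{j}$ is a shift of a free module and
\[
K_{j}=J_{d-2j}^{\oplus\binom{m}{j}}[-j]\ \text{ if }2j<d,\qquad K_{j}=K_{d-j}^{\vee}[-d]\ \text{ if }2j>d.
\]
\end{enumerate}
\end{prop}

For (i) we adapt Illusie's induction for complete intersections \cite{Ill90}. For $0\leq a\leq m$, a divisor of \emph{type $a$} on $Q_{m}$ is an effective divisor of degree $1$ in the first $a$ variables and of degree $0$ in the others. The empty scheme counts as ordinary.

\begin{lemma}\label{induction}
Let $0\leq a_{1}\leq\cdots\leq a_{n}\leq m$ and let $H_{1},\ldots,H_{n}$ be general divisors of these types. Then $\wp^{-1}(H_{1}\cap\cdots\cap H_{n})$ is ordinary and smooth of pure codimension $n$.
\end{lemma}
\begin{proof}
The divisors $H_{1},\ldots,H_{i}$ are pulled back from $Q_{a_{i}}$, on which $H_{i}$ is very ample. Successive applications of Bertini's theorem show that $H_{1},\ldots,H_{n}$ cut out a smooth subscheme of codimension $n$ on each stratum $\{x_{i}=\infty\text{ for }i\in I\}$, $I\subset\{1,\ldots,m\}$. At any point $y$, the image of $d\wp$ is the tangent space of the smallest stratum through $\wp(y)$. This proves smoothness.

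For ordinarity we use induction on $m$, and for fixed $m$ on $\sum a_{i}$. The cases $n=0$ and $a_{1}=0$ are clear. Let $a=a_{1}\geq1$ and let $H'$ be general of type $a-1$. On $V=\wp^{-1}(H_{2}\cap\cdots\cap H_{n})$, let $D_{1}$, $D_{2}$ and $D_{\infty}$ be the pullbacks of $\{x_{a}=0\}$, $H'$ and $H_{1}$, with equations $f_{1},f_{2},f_{\infty}$.

The scheme $\wp^{-1}\{x_{a}=0\}$ consists of $p$ disjoint copies of $Q_{m-1}$. On $\{x_{a}=0\}$ the divisors $H'$ and $H_{i}$ restrict to general divisors of types $a-1$ and $a_{i}-1$. So by the first part $D_{1}+D_{2}+D_{\infty}$ has strict normal crossings. By induction $D_{1}$, $D_{2}$, $D_{1}\cap D_{2}$ and $D_{1}\cap D_{2}\cap D_{\infty}$ are ordinary.

Consider the hypersurface $f_{1}f_{2}=tf_{\infty}$ in $V\times\mathrm{Spec}\,k[[t]]$ and blow up the ideal $(f_{1},t)$. Away from $f_{1}=f_{2}=f_{\infty}=t=0$ the hypersurface is already semistable and the ideal is invertible. Near this locus the two charts are $f_{1}=tu$, $f_{\infty}=uf_{2}$ and $t=f_{1}v$, $f_{2}=vf_{\infty}$. Thus the blow-up is strictly semistable. Its special fibre is the union of $D_{2}$ and the blow-up of $D_{1}$ along $D_{1}\cap D_{2}\cap D_{\infty}$, and these meet in a copy of $D_{1}\cap D_{2}$. By (O2) and (O3) the generic fibre is ordinary. It belongs to the family considered in the lemma, whose parameter space is irreducible, so (O1) completes the induction.
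\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Part (i) is a case of the lemma. For (ii), let $\mathcal{L}=\cO(P)$ and $Q=Q_{m}$. For $a>0$ the bundle $\Omega^{j}_{Q}\otimes\mathcal{L}^{-a}$ is a sum of line bundles of negative degree in each variable, so it has cohomology only in degree $m$. The exact sequences
\[
0\rightarrow\Omega^{j}_{Q}\otimes\mathcal{L}^{-1}\rightarrow\Omega^{j}_{Q}\rightarrow\Omega^{j}_{Q}|_{P}\rightarrow0,\qquad
0\rightarrow\Omega^{j-1}_{P}\otimes\mathcal{L}^{-1}\rightarrow\Omega^{j}_{Q}|_{P}\rightarrow\Omega^{j}_{P}\rightarrow0
\]
and induction on $j$ show that, for $i+j<d$, we have $H^{i}(P,\Omega^{j}_{P}\otimes\mathcal{L}^{-a})=0$ for $a>0$ and $H^{i}(Q,\Omega^{j}_{Q})\cong H^{i}(P,\Omega^{j}_{P})$. Together with Serre duality this shows that for $2j<d$ the cohomology of $\Omega^{j}_{P}$ lies in degrees $j$ and $d-j$, and that $H^{j}(P,\Omega^{j}_{P})$ is a trivial $kC$-module of dimension $\binom{m}{j}$.

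Since $C$ acts freely, $\RG(P,\Omega^{j}_{P})$ is a perfect complex of $kC$-modules. Represent it by a minimal complex $I^{\bullet}$ of finite free modules, that is, one whose differentials have entries in the radical. These differentials kill socles. By this and Nakayama's lemma, $I^{\bullet}$ lies in degrees $j,\ldots,d-j$. Free $kC$-modules are injective, so each term but the last is an injective hull of its cocycles. In the last term an injective hull of the boundaries splits off, with free complement. Uniqueness of minimal injective resolutions now gives the claim for $2j<d$. As $d$ is odd, the remaining cases follow by Serre duality.
\end{proof}

For a bounded complex $K$ of finite free $kC$-modules, let $\rk(K)$ be the sum of the ranks of its terms and let $|K|=\dim_{k}H^{*}(K)$. We have $\rk(J_{n})=n+1$ and $|J_{n}|\leq p$. Therefore $\rk(K_{0})=m$ and $|K_{0}|\leq p$, while
\[
\rk\Big(\bigoplus_{j}K_{j}\Big)=2\sum_{2j<m}(m-2j)\binom{m}{j}=m\binom{m}{m/2},\qquad\Big|\bigoplus_{j}K_{j}\Big|\leq p\,2^{m}.
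\]
By Stirling's formula, for both $K=K_{0}$ and $K=\bigoplus_{j}K_{j}$ we get
\begin{equation}\label{ratio}
\rk(K)/|K|\rightarrow\infty\quad\text{as }m\rightarrow\infty.
\end{equation}

\section{Hodge cohomology of dual abelian schemes}\label{dual}

For a variety $X$ and $1\leq r\leq\infty$ we put
\[
h_{r}(X)=\sum_{j<r}\sum_{i}\dim_{k}H^{i}(X,\Omega^{j}_{X}).
\]
In this section we show that $h_{1}$ and $h_{\infty}$ can change under duality of abelian schemes.

Let $\Delta=C_{1}\times C_{2}$ be the product of two copies of $C$. It acts freely on $P\times P$. It also acts on the set $\Sigma=C_{1}\sqcup C_{2}$, by translation through the two projections. Each of the subgroups $C_{1}$ and $C_{2}$ fixes a point of $\Sigma$. Choose an ordinary elliptic curve $E$ and put
\[
A=\ker\big(E^{\Sigma}\xrightarrow{\mathrm{sum}}E\big),\qquad\hat{A}=\mathrm{coker}\big(E\xrightarrow{\mathrm{diag}}E^{\Sigma}\big).
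\]
These are dual abelian varieties with contragredient actions of $\Delta$, and the composite $A\rightarrow E^{\Sigma}\rightarrow\hat{A}$ is an equivariant isogeny. Hence
\[
X_{0}=(P\times P\times\hat{A})/\Delta,\qquad Y_{0}=(P\times P\times A)/\Delta
\]
are dual and isogenous abelian schemes over $(P\times P)/\Delta$. Both are free quotients of ordinary varieties, so both are ordinary.

\begin{prop}\label{inequality}
If $m$ is sufficiently large, then $h_{1}(X_{0})<h_{1}(Y_{0})$ and $h_{\infty}(X_{0})<h_{\infty}(Y_{0})$.
\end{prop}

The reason is that $A$ and $\hat{A}$ have different fixed loci. We give fixed loci their reduced structure.

\begin{lemma}\label{fixed}
\begin{enumerate}[(i)]
\item For $i=1,2$ there is a $C_{i}$-equivariant isomorphism $A\cong\hat{A}$.
\item The exterior algebras of $H^{0}(A,\Omega^{1}_{A})$ and $H^{0}(\hat{A},\Omega^{1}_{\hat{A}})$ are isomorphic as ungraded $k\Delta$-modules.
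\item $A^{\Delta}$ is a disjoint union of $p$ copies of $E$, whereas $\hat{A}^{\Delta}\cong E$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $C_{i}$ fixes $s\in\Sigma$, the projection $A\rightarrow E^{\Sigma\setminus\{s\}}$ and the natural map $E^{\Sigma\setminus\{s\}}\rightarrow\hat{A}$ are $C_{i}$-equivariant isomorphisms. This gives (i). The two spaces of $1$-forms are dual representations, and their determinants are trivial because $\Delta$ is a $p$-group. This gives (ii).

The fixed points in $E(k)^{\Sigma}$ are the pairs $(a,b)\in E(k)^{2}$, with one entry for each orbit. Such a pair lies in $A$ if and only if $p(a+b)=0$, and $E(k)[p]$ has order $p$. Now let $x\in E(k)^{\Sigma}$ represent a fixed point of $\hat{A}$. Then $\gamma\mapsto\gamma x-x$ is a homomorphism from $\Delta$ to the diagonal $E(k)$. It vanishes on $C_{1}$ and on $C_{2}$, as one sees on a fixed coordinate. So $x$ is itself fixed, and $\hat{A}^{\Delta}=E^{2}/E$.
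\end{proof}

\begin{proof}[Proof of Proposition \ref{inequality}]
We treat $r=1$ and $r=\infty$ together. For $r=1$ put $K=K_{0}$, $\Phi=\Phi_{0}$ and $\Lambda=k$. For $r=\infty$ put $K=\bigoplus K_{j}$ and $\Phi=\bigoplus\Phi_{j}$, and let $\Lambda$ be the module of Lemma \ref{fixed}(ii). For $T\in\{A,\hat{A}\}$, the K\"{u}nneth formula and Proposition \ref{P} give
\[
h_{r}\big((P\times P\times T)/\Delta\big)=\dim H^{*}\Big(\Delta,\big((K\oplus\Phi)\boxtimes(K\oplus\Phi)\big)\otimes\Lambda\otimes\RG(T,\cO_{T})\Big).
\]
A summand which involves $\Phi$ is induced from $C_{1}$ or $C_{2}$. By Shapiro's lemma and Lemma \ref{fixed}(i), it contributes equally for $A$ and $\hat{A}$. For a bounded complex $M$ of $k\Delta$-modules write
\[
t(M)=\dim H^{*}\big(\Delta,(K\boxtimes K)\otimes M\big).
\]
This is finite and subadditive in distinguished triangles, and we have shown that
\begin{equation}\label{difference}
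h_{r}(Y_{0})-h_{r}(X_{0})=t\big(\Lambda\otimes\RG(A,\cO_{A})\big)-t\big(\Lambda\otimes\RG(\hat{A},\cO_{\hat{A}})\big).
\end{equation}

We need two estimates for $t$. First, $K\boxtimes K$ is a minimal complex of free $k\Delta$-modules, so its differentials vanish on invariants. As $k$ is a direct summand of $\Lambda$,
\begin{equation}\label{lower}
t(\Lambda)\geq t(k)=\rk(K)^{2}.
\end{equation}
Second, for a proper subgroup $\Delta'\subsetneq\Delta$ we have
\begin{equation}\label{upper}
t\big(\Lambda\otimes k[\Delta/\Delta']\big)=\dim H^{*}\big(\Delta',(K\boxtimes K)\otimes\Lambda\big)\leq p\,\rk(K)\,|K|\dim\Lambda.
\end{equation}
Indeed, for trivial $\Delta'$ the left side is $|K|^{2}\dim\Lambda$, and $|K|\leq p\,\rk(K)$. Otherwise $\Delta'$ projects isomorphically onto $C_{1}$ or $C_{2}$. The corresponding factor $K$ is then an iterated extension of $\rk(K)$ shifts of $k\Delta'$, and each of them contributes $|K|\dim\Lambda$.

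Since $T$ is ordinary, the natural map $\RG_{\mathrm{\acute{e}t}}(T,\Fp)\otimes k\rightarrow\RG(T,\cO_{T})$ is an equivariant quasi-isomorphism. We now use the localisation argument of Smith theory. The complement of $T^{\Delta}$ is stratified by the loci $T_{\Delta'}$ of points with stabiliser exactly $\Delta'\subsetneq\Delta$. The group $\Delta/\Delta'$ acts freely on $T_{\Delta'}$, so $\RG_{c}(T_{\Delta'},\Fp)$ is a perfect complex over the local ring $\Fp[\Delta/\Delta']$ by \cite[XVII, 5.2.10 and 5.3.6]{SGA4}. Hence the cone of
\[
\RG_{\mathrm{\acute{e}t}}(T,\Fp)\otimes k\rightarrow\RG_{\mathrm{\acute{e}t}}(T^{\Delta},\Fp)\otimes k
\]
is a finite iterated extension of shifts of the modules $k[\Delta/\Delta']$ with $\Delta'\neq\Delta$. The target is a direct sum of $\beta(T)$ shifts of the trivial module, where $\beta(T)=\dim H^{*}_{\mathrm{\acute{e}t}}(T^{\Delta},\Fp)$. By \eqref{upper} there is a constant $c$, independent of $m$, such that
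\[
\big|\,t\big(\Lambda\otimes\RG(T,\cO_{T})\big)-\beta(T)\,t(\Lambda)\,\big|\leq c\,\rk(K)\,|K|.
\]
As $H^{*}_{\mathrm{\acute{e}t}}(E,\Fp)$ has dimension $2$, Lemma \ref{fixed}(iii) gives $\beta(A)=2p$ and $\beta(\hat{A})=2$. With \eqref{difference} and \eqref{lower} we obtain
\[
h_{r}(Y_{0})-h_{r}(X_{0})\geq(2p-2)\,\rk(K)^{2}-2c\,\rk(K)\,|K|.
\]
By \eqref{ratio} this is positive for large $m$.
\end{proof}

\section{Constructing curves with prescribed non-ordinary part}\label{curves}

Let $G=\fS_{N}$ with $N\geq2$. In this section we prove the following existence statement for the generalised Hasse-Witt invariants studied in \cite{Nak83} and \cite{Bor04}.

\begin{prop}\label{curve}
Let $L$ be a simple $kG$-module. There is a connected smooth projective curve $Z$ over $k$ with a free action of $G$ which is not $L$-ordinary, but is $M$-ordinary for every simple module $M\not\cong L$.
\end{prop}

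We obtain $Z$ by smoothing a cover of a nodal curve. Let $E_{0}$ be a supersingular elliptic curve with non-zero invariant form $\eta$, and let $\eta'$ be the corresponding form on $E_{0}'$. We write $\cC$ for the relative Cartier operator. It is linear over the base, it preserves residues, and $\cC\eta=0$.

At each point $x\in E_{0}(k)$ we use a local parameter $z$ with $\eta=(1+O(z))\,dz$. Let $\xi_{x}$ be a form which is regular outside $x$ and has polar part $z^{-2}dz$. We claim that
\begin{equation}\label{xi}
\cC\xi_{x}=c_{0}\,\eta'\qquad\text{with }c_{0}\in k^{*}\text{ independent of }x.
\end{equation}
The form $\cC\xi_{x}$ is regular because $z^{-2}dz$ is exact, and it is independent of $x$ by translation. If it were zero, then $\eta$ and $\xi_{x}$ would be independent sections of the sheaf $d\cO(x)$. But the sequence $0\rightarrow\cO_{E_{0}'}\rightarrow F_{*}\cO(x)\rightarrow d\cO(x)\rightarrow0$ shows that $H^{0}(d\cO(x))\cong H^{1}(\cO_{E_{0}'})$ has dimension one.

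Choose $2\cdot N!$ distinct points $x_{\gamma},y_{\gamma}\in E_{0}(k)$, indexed by $\gamma\in G$. Let $D_{0}$ be the stable curve obtained by identifying $x_{\gamma}$ with $y_{\gamma}$ for each $\gamma$. Let $Z_{0}\rightarrow D_{0}$ be the $G$-torsor which is trivial on $E_{0}$ and is glued by $\gamma$ at the node with index $\gamma$. It is connected. The sections of the bundle associated with a module $M$ are the $M$-valued functions $f$ on $E_{0}$ with $f(y_{\gamma})=\gamma f(x_{\gamma})$.

Let $\cD$ be a deformation of $D_{0}$ over a complete noetherian local $k$-algebra $R$ with residue field $k$. The torsor extends uniquely to $\cD$. For simple $M$ we get a bundle $\cE_{M}$ on $\cD'$ and modules
\[
\cH_{M}=H^{0}(\cD,F^{*}\cE_{M}\otimes\omega_{\cD/R}),\qquad\cH'_{M}=H^{0}(\cD',\cE_{M}\otimes\omega_{\cD'/R}).
\]
They are free of the same rank and commute with base change. For trivial $M$ this is standard. Otherwise it holds because $H^{1}$ on the special fibre is dual to $(M^{\vee})^{G}=0$. The Cartier operator of the smooth locus extends to $F_{*}\omega_{\cD/R}\rightarrow\omega_{\cD'/R}$ as the trace of the finite morphism $F$. It induces an $R$-linear map
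\[
\cC_{M}:\cH_{M}\rightarrow\cH'_{M}.
\]
On a smooth geometric fibre $D$ its kernel is $H^{0}(\cE_{M}\otimes B^{1}_{D})$. So the cover of that fibre is $M$-ordinary exactly when $\det\cC_{M}$ does not vanish there.

For $R=k$, the space $\cH_{M}$ consists of the $M$-valued forms on $E_{0}$ with at most simple poles, at the points $x_{\gamma},y_{\gamma}$ only, such that $\mathrm{Res}_{y_{\gamma}}=-\gamma\,\mathrm{Res}_{x_{\gamma}}$. The operator $\cC_{M}$ kills $M\otimes\eta$ and induces the identity on the space of residues. Hence
\[
\ker\cC_{M}=M\otimes\eta,\qquad\mathrm{coker}\,\cC_{M}\cong M\otimes\eta'.
\]
A deformation $\partial$ over $k[\varepsilon]/(\varepsilon^{2})$ therefore defines an endomorphism $\partial\cC_{M}$ of $M$: lift $v\eta$ to a section, apply $\cC_{M}$, divide by $\varepsilon$ and take the class in the cokernel. This endomorphism depends linearly on $\partial$.

We use two kinds of first order deformations, familiar from the variational formulas for period matrices \cite{Fay73}. Each is trivial outside one point.
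\begin{itemize}
\item[-] For $\partial_{0}$, we reglue the formal disc at a smooth point $x$ by $\tilde{z}=z+\varepsilon/z$.
\item[-] For $\partial_{\gamma}$, we replace the node $zw=0$ with index $\gamma$ by $zw=\varepsilon$. Here $z$ and $w$ are the parameters at $x_{\gamma}$ and $y_{\gamma}$.
\end{itemize}

\begin{lemma}\label{derivative}
We have $\partial_{0}\cC_{M}=-c_{0}\cdot\mathrm{id}$ and $\partial_{\gamma}\cC_{M}=-c_{0}(\gamma+\gamma^{-1})$.
\end{lemma}
\begin{proof}
On the open set where the deformation is trivial, a lift of $v\eta$ has the form $v\eta+\varepsilon\alpha$, with $\alpha$ a rational $M$-valued form on $E_{0}$. Its image under $\cC_{M}$ is $\varepsilon\,\cC\alpha$.

For $\partial_{0}$, the lift is $(f_{0}(\tilde{z})+\varepsilon f_{1}(\tilde{z}))\,d\tilde{z}$ near $x$, with $f_{0}(0)=v$. So $\alpha=d(f_{0}/z)+f_{1}\,dz$ has polar part $-vz^{-2}dz$. Thus $\alpha+v\xi_{x}$ is a section on $D_{0}$, and by \eqref{xi} the class of $\cC\alpha$ in the cokernel is $-c_{0}v\eta'$.

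For $\partial_{\gamma}$, the lift is $f\,dz/z$ on the first branch and $-\gamma f\,dw/w$ on the second, where
\[
f=a(z)+b(w)+\varepsilon f_{1}(z,w),\qquad a(z)=vz+O(z^{2}),\quad b(w)=-\gamma^{-1}vw+O(w^{2}).
\]
Substituting $w=\varepsilon/z$, respectively $z=\varepsilon/w$, we find that the polar parts of $\alpha$ at $x_{\gamma}$ and $y_{\gamma}$ are
\[
\big(-\gamma^{-1}v\,z^{-2}+f_{1}(0)z^{-1}\big)\,dz,\qquad\big(-\gamma v\,w^{-2}-\gamma f_{1}(0)w^{-1}\big)\,dw.
\]
The residues satisfy the gluing condition. Hence $\alpha+\gamma^{-1}v\,\xi_{x_{\gamma}}+\gamma v\,\xi_{y_{\gamma}}$ is a section on $D_{0}$, and we conclude by \eqref{xi} again.
\end{proof}

For a simple module $M$ consider the homogeneous polynomial
\[
\chi_{M}=\det\Big(s+\sum_{\gamma\in G}t_{\gamma}(\gamma+\gamma^{-1})\ \Big|\ M\Big)\in k[s,(t_{\gamma})_{\gamma\in G}].
\]
It is monic in $s$ of degree $\dim M$.

\begin{lemma}\label{coprime}
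If $M_{1}$ and $M_{2}$ are non-isomorphic simple modules, then $\chi_{M_{1}}$ and $\chi_{M_{2}}$ are coprime.
\end{lemma}
\begin{proof}
We may assume that $M_{1}$ is non-trivial. Every simple $k\fS_{N}$-module has a non-degenerate invariant symmetric form \cite[\S11]{Jam78}. For $a=\sum t_{\gamma}\gamma\in kG$, the element $a^{*}=\sum t_{\gamma}\gamma^{-1}$ acts as the adjoint of $a$.

There is an endomorphism $u$ of $M_{1}$ with $u+u^{*}=1$. For odd $p$ take $u=1/2$. For $p=2$, the map $v\mapsto\langle v,v\rangle^{1/2}$ is an invariant linear form on $M_{1}$, hence zero. So $\langle\,,\rangle$ is alternating, and it is therefore the sum of a bilinear form $\langle u\,\cdot\,,\cdot\,\rangle$ and its transpose.

The map $kG\rightarrow\mathrm{End}(M_{1})\times\mathrm{End}(M_{2})$ is surjective, so we can choose $a$ with image $(u,0)$. At the corresponding values of the $t_{\gamma}$, the two polynomials become powers of $s+1$ and of $s$. A non-constant common factor would be monic in $s$ of positive degree, up to a scalar, and would survive this specialisation.
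\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Deformations of stable curves are unobstructed and effective. So there is a deformation $\cD$ over $R=k[[s,(t_{\gamma})]]$ whose first order part is $s\partial_{0}+\sum t_{\gamma}\partial_{\gamma}$. The node with index $\gamma$ persists exactly over a divisor $\tau_{\gamma}=0$, where $\tau_{\gamma}\in R$ has initial form $t_{\gamma}$.

Put $\delta_{M}=\det\cC_{M}\in R$. In suitable bases $\cC_{M}$ is congruent modulo the maximal ideal to a block matrix $\mathrm{diag}(1,0)$. The linear part of its lower right block is given by Lemma \ref{derivative}. Therefore the initial form of $\delta_{M}$ is a non-zero scalar multiple of $\chi_{M}$.

Let $\pi$ be a prime factor of $\delta_{L}$. Its initial form is a non-constant factor of $\chi_{L}$. It does not divide any $t_{\gamma}$, and by Lemma \ref{coprime} it does not divide $\chi_{M}$ for $M\not\cong L$. So all $\tau_{\gamma}$ and all $\delta_{M}$ with $M\not\cong L$ are non-zero in $R/(\pi)$, while $\delta_{L}$ is zero there. Over an algebraic closure of the fraction field of $R/(\pi)$ we thus get a smooth curve with an \'{e}tale $G$-cover having the required properties. The cover is connected because $Z_{0}$ is connected and reduced.

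Finally, spread this cover out over a finitely generated $k$-domain. The finitely many numbers $h^{0}(\cE_{M}\otimes B^{1})$ are constant on a dense open set, and the fibre at a general closed point is the desired curve $Z$.
\end{proof}

\section{Ordinarity under derived equivalence}

In this section we prove the results stated in the introduction. If $V$ is a $\mathbb{Z}/2$-graded vector space, we let $\fS_{N}$ act on $V^{\otimes N}$ with the Koszul sign rule. The next lemma is a crude form of Smith's theorem \cite[Appendix C]{Rav92}, and we include a short proof.

\begin{lemma}\label{smith}
Let $V\neq0$ and $V'$ be finite-dimensional $\mathbb{Z}/2$-graded $k$-vector spaces with $\dim V'_{\mathrm{even}}>(p-1)\dim V$. Then for some $N\geq2$ there is a simple $k\fS_{N}$-module which is a composition factor of $V'^{\otimes N}$ but not of $V^{\otimes N}$.
\end{lemma}
\begin{proof}
Write $\mathsf{M}^{\mu}$ for the permutation module of a partition $\mu$, and $\mathsf{D}^{\lambda}$ for the simple module of a $p$-regular partition $\lambda$. We use two facts.
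\begin{itemize}
\item[-] $\mathsf{D}^{\lambda}$ occurs in $\mathsf{M}^{\lambda}$, and it occurs in $\mathsf{M}^{\mu}$ only if $\lambda$ dominates $\mu$ \cite[Theorem 12.1]{Jam78}. In that case $\lambda$ has at most as many parts as $\mu$.
\item[-] The sign representation of $\fS_{b}$ is $\mathsf{D}^{\mu}$, where $\mu$ is the $p$-regularisation of $(1^{b})$ \cite[6.3.50]{JK81}. This $\mu$ has at most $p-1$ parts.
\end{itemize}
Put $\ell=(p-1)\dim V+1$, $\lambda=(\ell,\ell-1,\ldots,1)$ and $N=\ell(\ell+1)/2$. Then $\lambda$ is $p$-regular. The module $\mathsf{M}^{\lambda}$ is a summand of $(V'_{\mathrm{even}})^{\otimes N}$, so $\mathsf{D}^{\lambda}$ occurs in $V'^{\otimes N}$.

A homogeneous basis of $V$ decomposes $V^{\otimes N}$ into modules induced from Young subgroups with at most $\dim V$ factors, each factor acting by the trivial or the sign character. Each of these characters occurs in some $\mathsf{M}^{\mu}$ where $\mu$ has at most $p-1$ parts. Since induction is exact, every composition factor of $V^{\otimes N}$ occurs in some $\mathsf{M}^{\nu}$ where $\nu$ has at most $\ell-1$ parts. This excludes $\mathsf{D}^{\lambda}$.
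\end{proof}

From now on $X_{0}$ and $Y_{0}$ are as in Proposition \ref{inequality}. Note that for even $e$, the even part of the $e$-th tensor power of a $\mathbb{Z}/2$-graded space has at least half the total dimension.

\begin{proof}[Proof of Theorem \ref{main}]
Choose an even integer $e$ with
\[
h_{\infty}(Y_{0})^{e}>2(p-1)\,h_{\infty}(X_{0})^{e},
\]
and put $X_{1}=X_{0}^{e}$ and $Y_{1}=Y_{0}^{e}$. Let $V=\bigoplus H^{i}(X_{1},\Omega^{j})$ and $V'=\bigoplus H^{i}(Y_{1},\Omega^{j})$, graded by the parity of $i+j$. By Lemma \ref{smith} there is a simple $k\fS_{N}$-module $L$ which occurs in $V'^{\otimes N}$ and not in $V^{\otimes N}$. By the K\"{u}nneth formula these two modules are the Hodge cohomologies of the ordinary varieties $Y_{1}^{N}$ and $X_{1}^{N}$.

Let $Z$ be the curve which Proposition \ref{curve} provides for $L$, and put
\begin{equation}\label{X2}
X_{2}=(X_{1}^{N}\times Z)/\fS_{N},\qquad Y_{2}=(Y_{1}^{N}\times Z)/\fS_{N}.
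\end{equation}
These are dual and isogenous abelian schemes over the connected variety
\[
S_{2}=\Big(\big((P\times P)/\Delta\big)^{eN}\times Z\Big)/\fS_{N}.
\]
By Proposition \ref{criterion}, $X_{2}$ is ordinary and $Y_{2}$ is not. We take $S=S_{2}\times S_{2}$, $X=X_{2}\times X_{2}$ and $Y=Y_{2}\times Y_{2}$. Then $X$ is ordinary, $Y$ is not Hodge-Witt by (O4), and $D^{b}(X)\simeq D^{b}(Y)$ by Mukai's theorem.

It remains to lift the construction. Let $\mathfrak{o}$ be a henselian discrete valuation ring of characteristic zero with residue field $k$, containing a primitive $p$-th root of unity $\zeta$. Put $\varpi=\zeta-1$. The action of $C$ on $\mathbb{P}^{1}$ lifts as $y\mapsto\zeta y+1$, and $y^{p}-y$ lifts to the monic invariant polynomial $((1+\varpi y)^{p}-1)/\varpi^{p}$. Any lift of $H$ then gives a lift of $P$ with its action. By properness this lift is smooth and the action is free. The curves $E$ and $Z/\fS_{N}$ lift because their moduli stacks are smooth, and the \'{e}tale cover $Z$ lifts with the latter. The definitions of $S$, $X$ and $Y$ now make sense over $\mathfrak{o}$.

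We may take $\mathfrak{o}=W(k)[\zeta_{p}]$. If $k=\overline{\mathbb{F}}_{p}$ we may instead take the strict henselisation of $\mathbb{Z}[\zeta_{p}]$ at the prime above $p$, which is a filtered union of local rings of rings of integers of number fields.
\end{proof}

\begin{proof}[Proof of Corollary \ref{numbers}]
Let $X$ and $Y$ be as above. Since $X$ is Hodge-Witt, \eqref{descent} shows that $\mathrm{TR}_{*}(Y)\cong\mathrm{TR}_{*}(X)$ is finitely generated. A variety is Hodge-Witt if and only if its domino numbers vanish \cite[IV.4]{IR83}. So all $T^{i,j}(X)$ are zero and some $T^{i,j}(Y)$ is not.

By definition
\[
h_{W}^{i,j}=m^{i,j}+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2},
\]
where the slope numbers $m^{i,j}$ depend only on rational crystalline cohomology. They agree for $X$ and $Y$ by Remark \ref{isogenous}. If $T^{i,j}(Y)\neq0$ with $i$ minimal, then $h_{W}^{i,j}(Y)-h_{W}^{i,j}(X)=T^{i,j}(Y)\neq0$.
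\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Again let $X_{1}=X_{0}^{e}$ and $Y_{1}=Y_{0}^{e}$ with $e$ even. This time put $V=\bigoplus_{j<r}H^{*}(X_{1},\Omega^{j})$ and $V'=H^{*}(Y_{1},\cO)$. In a K\"{u}nneth summand of $V$ at most $r-1$ factors have positive form degree. Hence
\[
\dim V\leq\big(1+e\,h_{\infty}(X_{0})\big)^{r-1}h_{1}(X_{0})^{e},\qquad\dim V'_{\mathrm{even}}\geq\tfrac{1}{2}h_{1}(Y_{0})^{e}.
\]
Since $h_{1}(X_{0})<h_{1}(Y_{0})$, Lemma \ref{smith} applies for large $e$ and yields $N$ and $L$. The module $L$ occurs in $H^{*}(Y_{1}^{N},\cO)=V'^{\otimes N}$. It does not occur in $H^{*}(X_{1}^{N},\Omega^{j})$ for $j<r$, because this is a summand of $V^{\otimes N}$. Define $Z$, $X_{2}$ and $Y_{2}$ as in \eqref{X2}. Then $X_{2}$ and $Y_{2}$ are derived equivalent. By Proposition \ref{criterion}, $X_{2}$ is $r$-ordinary and $Y_{2}$ is not $1$-ordinary.
\end{proof}

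We end by showing that the two theorems cannot be combined in one example.

\begin{prop}\label{sharp}
If $X$ is ordinary and $Y$ is derived equivalent to $X$, then $Y$ is $1$-ordinary.
\end{prop}
\begin{proof}
Let $\mathrm{TC}$ denote $p$-adic topological cyclic homology. Since $\mathrm{TC}(k)=\mathbb{Z}_{p}$, there is a natural map
\[
\theta_{X}:\mathrm{TC}(X)\otimes_{\mathbb{Z}_{p}}k\rightarrow\mathrm{HH}(X/k),
\]
and it is compatible with Fourier-Mukai equivalences. Both sides satisfy \'{e}tale descent. On homotopy sheaves $\theta_{X}$ is the natural map $\Omega^{j}_{X,\log}\otimes_{\Fp}k\rightarrow\Omega^{j}_{X}$, by \cite[\S\S3--4]{GH99} and the Hochschild-Kostant-Rosenberg theorem. For ordinary $X$ these maps induce isomorphisms on cohomology \cite[Proposition 7.3]{BK86}. So $\theta_{X}$ is an equivalence, and hence so is $\theta_{Y}$.

The truncation map $\mathrm{HH}(Y/k)\rightarrow\RG(Y,\cO_{Y})$ has a section. Its composite with $\theta_{Y}$ factors through the corresponding truncation $\RG_{\mathrm{\acute{e}t}}(Y,\Fp)\otimes k$. Therefore each $H^{i}(Y,\cO_{Y})$ is spanned by Frobenius-invariant classes, and Frobenius is bijective on it.
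\end{proof}

\end{document}
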